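\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Location, scale and limit of least energy conformal metrics in the null Q-curvature case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed manifold of even dimension $n$ with null Q-curvature and non-negative GJMS operator, we study the least energy conformal metrics with Q-curvature $f_0+\lambda$ as $\lambda\downarrow0$. Here $f_0$ is any non-constant smooth function with maximum zero. We show that the metrics split into a single bubble and a singular metric on the punctured manifold. We expand the least energy up to $o(1)$ and show that the bubble is located by a renormalized energy. The bubble is spherical if some maximum point is flat up to order $n-1$, and slow otherwise. At a maximum point of definite type we find the exact size of the spherical bubble. Finally, we show that for $n\ge6$ the constant term of the expansion and the rescaled volume may oscillate.
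\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed manifold of even dimension $n$, with Q-curvature $Q_g$ and GJMS operator $P_g$ of order $n$ \cite{GJMS}. The metric $e^{2w}g$ has Q-curvature $f$ exactly when
$$P_gw+Q_g=fe^{nw}.$$
For $n=2$ this is the prescribed Gaussian curvature equation. In the null case $Q_g\equiv0$, if $P_g\geq0$ and its kernel consists of the constants, the equation is solved by constrained minimization whenever $f$ changes sign and has negative mean \cite{KW,GX}. Taking $f=f_0+\lambda$ with $\max f_0=0$, one asks how the solutions degenerate as $\lambda\downarrow0$.

On the torus, Galimberti \cite{Ga} proved that the minimizers blow up along suitable sequences, following the work \cite{BGS} in higher genus. His analysis allowed both spherical bubbles and ``slow'' bubbles, whose curvature is a non-constant polynomial. Struwe \cite{St} excluded the slow ones, and Li and Xu \cite{LX} showed that only one bubble forms. In higher genus, del Pino and Rom\'an \cite{dR} constructed bubbling solutions at non-degenerate maxima by gluing bubbles to a singular metric.

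In dimension four, Ng\^o and Zhang \cite{NZ} obtained the analogous alternative, but could not exclude slow bubbles. Hyder and Martinazzi \cite{HM} then found normal solutions of $\Delta^2W=(1-|z|^l)e^{4W}$ for $0<l<4$, with any total curvature in $[(4+l)2\pi^2,16\pi^2)$.

The closest result to ours is due to M.~Li \cite{Li}. He assumes that $n\geq4$, that every maximum point of $f_0$ is of $l$-type for some $l$ (see below), and that $l\ge n$ for one of them. He proves that, along some sequence $\lambda_k\downarrow0$, the minimizers form exactly one spherical bubble, and he finds the leading terms of the energy and the volume along that sequence.

This leaves open where the bubble forms, how large it is, and what becomes of the rest of the manifold. We address these questions for all sequences, and we drop the hypotheses on the maxima. Some definitions are needed first.

Throughout, $(M,g)$ is closed and connected, $n\ge2$ is even, $Q_g\equiv0$, and $P=P_g$ is non-negative with kernel the constants. Let $f_0$ be smooth and non-constant with $\max f_0=0$. Put $h=-f_0$, $f_\lambda=f_0+\lambda$ and
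$$E(u)=\int_MuPu,\qquad \beta(\lambda)=\inf\Big\{E(u):u\in H^{n/2}(M),\ \int_Mf_\lambda e^{nu}=0\Big\}.$$
For small $\lambda>0$ the infimum is attained, and a minimizer with $\int_Me^{nu_\lambda}=1$ solves $Pu_\lambda=\alpha_\lambda f_\lambda e^{nu_\lambda}$ with $\alpha_\lambda>0$; see \cite{KW,GX} and \cite[Theorem 2.1]{Li}. We let $u_\lambda$ be any such minimizer and set $w_\lambda=u_\lambda+\frac1n\log\alpha_\lambda$. Then $e^{2w_\lambda}g$ has Q-curvature $f_\lambda$ and volume $\alpha_\lambda$.

\begin{definition}
Let $\operatorname{ord}_ph\in\{0,2,4,\dots,\infty\}$ be the order of vanishing of $h$ at $p$. A maximum point $p$ of $f_0$ is of \emph{$l$-type} if $\operatorname{ord}_ph=l<\infty$ and the leading Taylor term of $h$ at $p$ is positive away from the origin. Set
$$m=\min\Big\{n,\ \sup_M\operatorname{ord}h\Big\},\qquad Z=\{p\in M:\operatorname{ord}_ph\ge m\}.$$
For $p\in Z$, let $h_p$ be the Taylor term of degree $m$ of $h\circ\exp_p$. With $\Lambda=(n-1)!|\Sp^n|$, put
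$$\gamma=1+\frac mn,\qquad \kappa=\frac{\gamma\Lambda}2,\qquad \tau=\frac{(n+m)^2}{4nm}\Lambda,\qquad a=\frac{2\tau}n,\qquad\theta=\frac{n-m}{n+m}.$$
\end{definition}

Note that $am=\kappa\gamma$ and $\kappa=(1-\theta)\tau$. If $m=n$, then $\kappa=\tau=\Lambda$ and $\theta=0$.

Let $G_p=G(p,\cdot)$ be the Green function of $P$ with mean zero, and let
$$R(p)=\lim_{y\to p}\Big(G(p,y)+\frac2\Lambda\log d(p,y)\Big).$$
On $\R^n$ put $\omega=-\frac\gamma2\log(1+|z|^2)$ and $\nu=|\Sp^n|^{-1}2^n(1+|z|^2)^{-n}$. Using stereographic projection, let $\cD$ be the space of $\psi\in H^{n/2}(\Sp^n)$ with $\int_{\R^n}\psi\nu=0$. Let $E_0$ be the GJMS energy of $\Sp^n$, so that $E_0(\zeta)=\int_{\R^n}\zeta(-\Delta)^{n/2}\zeta$ for $\zeta\in C_c^\infty(\R^n)$.

\begin{definition}
For $p\in Z$ and $\phi\in H^{n/2}(M)$ with mean zero, set
$$I_p(\phi)=\int_Mhe^{n(\kappa G_p+\phi)},\qquad \cA_p(\phi)=E(\phi)+\frac{2\kappa}n\log I_p(\phi)-\kappa^2R(p).$$
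For a polynomial $q\ge0$ and $\psi\in\cD$, set
$$\cB_q(\psi)=E_0(\psi)+\kappa\int_{\R^n}\omega\nu-\frac{2\kappa}n\log\int_{\R^n}(1-q)e^{n(\omega+\psi)},$$
with the value $+\infty$ if the last integral is not positive. The \emph{renormalized energies} are $A(p)=\inf\cA_p$ and $B(q)=\inf\cB_q$.
\end{definition}

By Lemma \ref{outer}, $\cA_p$ has a unique minimizer $\phi_p$, and $w_p=\kappa G_p+\phi_p+\frac1n\log(\kappa/I_p(\phi_p))$ solves
\begin{equation}\label{wp}
Pw_p=f_0e^{nw_p}+\kappa\delta_p\quad\text{on }M.
\end{equation}
Near a given point we identify tangent spaces with $\R^n$ through a smooth orthonormal frame.

\begin{definition}
Let $\lambda_k\to0$. If $m=n$, the \emph{admissible pairs} are $(p,0)$ with $p\in Z$. If $m<n$, a pair $(p,q)$ is \emph{admissible} for $(\lambda_k)$ if there are points $y_k\to p$ such that
$$\lambda_k^{-1}h\big(\exp_{y_k}(\lambda_k^{1/m}z)\big)\to q(z)\quad\text{locally uniformly in }\R^n.$$
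\end{definition}

If $m<n$, Taylor's formula shows that $p\in Z$ and that $q$ is a non-negative polynomial with leading part $h_p\ne0$. In this case $(p,h_p)$ is admissible for every sequence and every $p\in Z$. We can now state the main theorem.

\begin{theorem}\label{main}
As $\lambda\downarrow0$, $\beta(\lambda)=a\log\frac1\lambda+O(1)$. Every sequence $\lambda_k\to0$ has a subsequence, with an admissible pair $(p,q)$, points $x_k\to p$ and radii $r_k\to0$, for which the following hold.
\begin{enumerate}[(a)]
\item $\beta(\lambda_k)-a\log\frac1{\lambda_k}\to A(p)+B(q)$. Moreover, $(p,q)$ minimizes $A+B$ among all pairs admissible for the subsequence.
\item $w_{\lambda_k}\to w_p$ in $C^\infty_{loc}(M\setminus\{p\})$ and in $L^1(M)$. In particular $u_{\lambda_k}\to-\infty$ locally uniformly in $M\setminus\{p\}$.
\item $w_{\lambda_k}(\exp_{x_k}(r_kz))+\log r_k+\frac1n\log\lambda_k\to W(z)$ in $C^\infty_{loc}(\R^n)$, where
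$$(-\Delta)^{n/2}W=(1-q)e^{nW},\qquad\int_{\R^n}(1-q)e^{nW}=\kappa,\qquad \int_{\R^n}e^{nW}=\lim_{k\to\infty}\lambda_k\alpha_{\lambda_k}.$$
The solution $W$ is normal, that is, $W(z)-\frac2\Lambda\int\log\frac{|y|}{|z-y|}(1-q)e^{nW}dy$ is constant. Up to a constant, $W-\omega$ minimizes $\cB_q$.
\item If $m=n$, the bubble is spherical: $W=\log\frac2{1+|z|^2}+\frac1n\log(n-1)!$, and $r_k=\lambda_k^{1/n+o(1)}$. If $m<n$, it is slow: $q$ has degree $m$ and $r_k=\lambda_k^{1/m}$.
\end{enumerate}
\end{theorem}

In most cases the expansion of the energy needs no subsequence. Write $q_p=0$ if $m=n$, and $q_p=h_p$ if $m<n$.

\begin{theorem}\label{expansion}
Suppose that $m\in\{2,n\}$, or that every point of $Z$ is of $m$-type. Then, as $\lambda\downarrow0$,
$$\beta(\lambda)=a\log\frac1\lambda+\min_{p\in Z}\big(A(p)+B(q_p)\big)+o(1),\qquad\lambda\alpha_\lambda\to\tau.$$
In Theorem \ref{main} one can take $q=q_p$, and $p$ attains this minimum. If $m=n$, then
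$$B(0)=\Lambda\Big(2\log2-\frac2n\log|\Sp^n|-\sum_{j=n/2}^{n-1}\frac1j\Big).$$
\end{theorem}

The hypothesis holds for every $f_0$ if $n\le4$, and for every $f_0$ considered in \cite{Li}. For instance, if $n=4$ and the maxima are non-degenerate, then $\lambda\alpha_\lambda\to18\pi^2$ and the bubble has total curvature $12\pi^2$, the endpoint of the range in \cite{HM}.

The next theorem gives the exact size of the spherical bubble. It applies in particular to the setting of \cite{Li}.

\begin{theorem}\label{rate}
In Theorem \ref{main}, suppose that $m=n$ and that $p$ is of $l$-type.
\begin{enumerate}[(a)]
\item If $l>n$, then $\displaystyle\frac{r_k^n}{\lambda_k}\to\frac1{2^n(n-1)!}\lim_{y\to p}d(p,y)^{2n}e^{nw_p(y)}\in(0,\infty)$.
\item If $l=n$, then $\displaystyle\frac{r_k^n\log^2\lambda_k}{\lambda_k}\to\frac{n\pi^2|\Sp^n|}{2^{n+2}\int_{\Sp^{n-1}}h_p}$.
\end{enumerate}
\end{theorem}

One might expect the conclusion of Theorem \ref{expansion} for all $f_0$. This is false, so the subsequences and admissible pairs in Theorem \ref{main} cannot be avoided.

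\begin{theorem}\label{example}
For each even $n\ge6$ there is an $f_0$ on a flat torus, with $m=4$, such that neither $\beta(\lambda)-a\log\frac1\lambda$ nor $\lambda\alpha_\lambda$ converges as $\lambda\downarrow0$.
\end{theorem}

We do not decide whether the minimizer of $\cB_q$ is unique when $m<n$. Nor do we find the exact size of a spherical bubble at a point that is not of $l$-type.

The works \cite{Ga,NZ,Li} bound the total curvature along a good sequence and then blow up the equation. We instead prove the sharp inequality
\begin{equation}\label{sharp}
a\log\frac{\int_Me^{nu}}{\int_Mhe^{nu}}\le E(u)+C,
\end{equation}
with a remainder term that controls the distance from $u$ to a single bubble. Its proof uses Hedberg's maximal function argument \cite{He}. Splitting the energy into an inner and an outer part is in the spirit of \cite{DJLW}, and $\cB_q$ is a functional of the kind used in \cite{CC}. For surfaces of higher genus, the analogue of \eqref{wp}, its $\log\log$ singularity, and a scale of the order found in Theorem \ref{rate}(b) appear in the construction of \cite{dR}.

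Section \ref{s2} proves matching lower and upper bounds for the energy. Section \ref{s3} contains the blow-up analysis. The four theorems are proved in Section \ref{s4}.

\section{Lower and upper bounds for the energy}\label{s2}

Write $\|v\|=E(v)^{1/2}$, let $\langle\cdot,\cdot\rangle$ be the associated bilinear form, and let $\bar v$ be the mean of $v$. By the inequalities of G\aa rding and Sobolev,
$$\|v-\bar v\|_{H^{n/2}}+\|\nabla v\|_{L^n}\le C\|v\|.$$
We write $X\simeq Y$ if $X/Y$ lies between two positive constants.

Fix a small $s_0>0$, depending on $(M,g)$ and $h$. Let $\varrho(x,y)=\varrho_x(y)$ be a smooth non-decreasing $1$-Lipschitz function of $d(x,y)$ that equals $d$ for $d\le s_0$ and is constant for $d\ge2s_0$. For $0<r\le s_0$, let $[v]_{x,r}$ be the mean of $v$ on $B_r(x)$. Let $\nu_{x,r}$ be the probability density on $M$ proportional to $(r^2+\varrho_x^2)^{-n}$.

We recall some standard facts about $W^{1,n}$. The Poincar\'e inequality and H\"older's inequality give
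\begin{equation}\label{avg}
\begin{split}
|[v]_{x,r}-[v]_{y,s}|&\le C\|v\|\Big(1+\log\frac{(r+s+d(x,y))^2}{rs}\Big)^{1-\frac1n},\\
\Big|\int_Mv\nu_{x,r}-[v]_{x,r}\Big|&\le C\|v\|.
\end{split}
\end{equation}
Apply Trudinger's inequality on dyadic balls about $x$ and sum using \eqref{avg}. For $\|v\|\le K$ and $\sigma,\eps>0$, this gives
\begin{equation}\label{MT}
r^{-n}\int_M\Big(1+\frac{\varrho_x}r\Big)^{-n-\eps}e^{\sigma|v-[v]_{x,r}|}+\int_M\varrho_x^{\eps-n}e^{\sigma|v-\bar v|}\le C(K,\sigma,\eps).
\end{equation}

The Green function (see \cite{CY,Nd}) has the form $G=-\frac2\Lambda\log\varrho+H$, with $H$ symmetric and Lipschitz on $M\times M$. Indeed, $P-(-\Delta_g)^{n/2}$ has order at most $n-2$. Hence $PH(x,\cdot)=O(\varrho_x^{2-n})$ in normal coordinates, and $L^s$ estimates bound $H(x,\cdot)$ in $C^1$. Note that $R(p)=H(p,p)$. Our model bubbles are
$$U_{x,r}(y)=\kappa\int_MG(y,\cdot)\nu_{x,r}.$$
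They have mean zero, and $\langle U_{x,r},v\rangle=\kappa\int_M(v-\bar v)\nu_{x,r}$.

\begin{lemma}\label{bubble}
Uniformly in $x,y\in M$, we have
\begin{gather}
\int_M\log^2\Big(\frac{\varrho(y,\cdot)}{r+\varrho_x(y)}\Big)\nu_{x,r}\le C,\label{L2}\\
U_{x,r}=-\frac\gamma2\log(r^2+\varrho_x^2)+\kappa H(x,\cdot)+o(1),\label{U}\\
E(U_{x,r})=am\log\frac1r+\kappa\int_{\R^n}\omega\nu+\kappa^2R(x)+o(1).\label{EU}
\end{gather}
The errors are bounded and tend to zero as $r\to0$. If $r'\simeq r$ and $d(x,x')\le Cr$, then $\|U_{x,r}-U_{x',r'}\|\le C$.
\end{lemma}

\begin{proof}
The quotient in \eqref{L2} is at most $C(1+\varrho_x/r)$. Where it is less than $\frac13$, we have $\nu_{x,r}\le C(r+\varrho_x(y))^{-n}$. This gives \eqref{L2}.

For \eqref{U}, the regular part satisfies $\int H(y,\cdot)\nu_{x,r}=H(y,x)+O(r)$. For the logarithmic part we argue along sequences, using \eqref{L2} for uniform integrability. If $\varrho_x(y)/r\to\infty$, the quotient in \eqref{L2} tends to $1$ in $\nu_{x,r}$-measure. If $\varrho_x(y)/r$ is bounded, rescale and use $\int\log|z-\cdot|\,\nu=\frac12\log(1+|z|^2)$.

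Finally, $E(U_{x,r})=\kappa\int U_{x,r}\nu_{x,r}$ gives \eqref{EU}, and $E(U_{x,r}-U_{x',r'})\le2\kappa\sup|U_{x,r}-U_{x',r'}|\le C$.
\end{proof}

The next lemma is the key to the lower bound.

\begin{lemma}\label{hedberg}
Let $u\in H^{n/2}(M)$. Choose $(x,r)\in M\times(0,s_0]$ maximizing $[u]_{x,r}+\log r$, and put $\phi=u-U_{x,r}$. Then
$$\int_Me^{nu}\le C(1+\|\phi\|^n)\,r^ne^{n[u]_{x,r}}.$$
\end{lemma}

\begin{proof}
The maximum exists by \eqref{avg}. Let $\mathsf M$ be the maximal function of $|\nabla\phi|$, and let $\varsigma=\frac13(r+\varrho_x(y))\le s_0$. By \eqref{U}, the oscillation of $U_{x,r}$ on $B_\varsigma(y)$ is bounded. Hence, for almost every $y$,
$$u(y)\le[u]_{y,s}+C+Cs\,\mathsf M(y)\qquad\text{for all }s\le\varsigma.$$

Suppose first that $\varsigma\mathsf M(y)\ge1$, and take $s=1/\mathsf M(y)$. The choice of $(x,r)$ gives $e^{nu(y)}\le Cr^ne^{n[u]_{x,r}}\mathsf M(y)^n$. Since $\int\mathsf M^n\le C\|\phi\|^n$, these points contribute no more than claimed.

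Otherwise take $s=\varsigma$ and put $t=\log(1+\varrho_x(y)/r)$. The choice of $(x,r)$ gives one bound, and \eqref{U} with \eqref{avg} gives another:
$$u(y)-[u]_{x,r}\le C+\min\big\{-t,\ -\gamma t+C\|\phi\|(1+t)^{1-\frac1n}\big\}.$$
Since $\gamma>1$, the second entry is at most $-\frac{1+\gamma}2t$ for $t\ge C(1+\|\phi\|^n)$. The set $\{j\le t<j+1\}$ has volume at most $Cr^ne^{nj}$. Summing over $j$ completes the proof.
\end{proof}

Define
$$J(u)=E(u)-a\log\frac{\int_Me^{nu}}{\int_Mhe^{nu}},\qquad\text{so that}\qquad J(u_\lambda)=\beta(\lambda)-a\log\frac1\lambda.$$

\begin{lemma}\label{lower}
Let $\bar u=0$, let $x,r,\phi$ be as in Lemma \ref{hedberg}, and put $b=\int\phi\nu_{x,r}$. Then
$$J(u)\ge\tfrac12\|\phi\|^2-C.$$
In particular, \eqref{sharp} holds. If $J(u)\le K$, then, with constants depending on $K$,
$$\|\phi\|\le C,\qquad\int_Mhe^{nu}\simeq1,\qquad\log\int_Me^{nu}=m\log\frac1r+nb+O(1).$$
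If in addition $m<n$, then $|b|\le C$.
\end{lemma}

\begin{proof}
Let $T=\log\frac1r$, and let $\mathcal E$ denote any quantity bounded by $C(1+\|\phi\|)$. We have $[u]_{x,r}=\gamma T+b+\mathcal E$. Lemma \ref{hedberg} and Jensen's inequality on $B_r(x)$ give
$$\log\int_Me^{nu}=mT+nb+\mathcal E.$$
By \eqref{EU}, $E(u)=amT+2\kappa b+\|\phi\|^2+O(1)$. Since $an-2\kappa=a\theta n$, it follows that
\begin{equation}\label{Jid}
J(u)=\|\phi\|^2+a\Big(\log\int_Mhe^{nu}-\theta nb\Big)+\mathcal E.
\end{equation}
Jensen's inequality for the measure $h/\int h$ gives $\log\int he^{nu}\ge\mathcal E$. If $m=n$, then $\theta=0$ and all the claims follow.

Let $m<n$. By compactness, at every point some Taylor coefficient of $h$ of order at most $m$ has modulus at least a fixed $c>0$. The Taylor remainder on $B_r(x)$ is $O(r^{m+1})$, and all norms on polynomials of degree at most $m$ are equivalent. As $s_0$ is small,
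$$cr^m\le\sup_{B_r(x)}h\le C\fint_{B_r(x)}h.$$
Jensen's inequality for the normalized restriction of $h$ to $B_r(x)$ now gives
$$\log\int_Mhe^{nu}\ge(n+m)\log r+n[u]_{x,r}-C\fint_{B_r(x)}|u-[u]_{x,r}|-C\geq nb+\mathcal E.$$
So the bracket in \eqref{Jid} is at least $\max\{0,nb\}-\theta nb+\mathcal E$. Since $0<\theta<1$, this is at least $c|b|+\mathcal E$. The claims follow from \eqref{Jid}.
\end{proof}

For the upper bound we need to approximate functions near a singular point.

\begin{lemma}\label{dense}
Let $N$ be $M$ or $\Sp^n$, and let $p\in N$. Let $\phi,\ell\in H^{n/2}(N)$, with $\ell$ smooth away from $p$. Let $K\ge0$ be locally bounded away from $p$, with $Ke^{n\phi},Ke^{n\ell}\in L^1$. Then there are $\phi_j\in\ell+C_c^\infty(N\setminus\{p\})$ such that $\phi_j\to\phi$ in $H^{n/2}$ and $Ke^{n\phi_j}\to Ke^{n\phi}$ in $L^1$.
\end{lemma}

\begin{proof}
Write $\varrho=\varrho_p$ and $v=\phi-\ell$. The classical and logarithmic Hardy inequalities give
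$$\int\frac{v^2}{\varrho^n\log^2\varrho}+\sum_{i=1}^{n/2}\int\frac{|\nabla^iv|^2}{\varrho^{n-2i}}<\infty.$$
Let $\eta_j=\eta(j^{-1}\log\frac1\varrho)$, where $0\le\eta\le1$ is smooth, $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. Then $|\nabla^i\eta_j|\le C\varrho^{-i}/|\log\varrho|$ for $i\ge1$. By dominated convergence, $\eta_jv\to v$ in $H^{n/2}$. Also $e^{n(\ell+\eta_jv)}\le e^{n\ell}+e^{n\phi}$, which gives the $L^1$ convergence. It remains to mollify $\eta_jv$, which is supported away from $p$, and to use Trudinger's inequality.
\end{proof}

Taking $\ell=K=0$ shows that $C_c^\infty(\R^n)$ is dense in $H^{n/2}(\Sp^n)$. We shall also use
$$\ell_y=-\log\log\frac1{\varrho_y}\quad\text{on }M,\qquad\ell_\infty=-\log\log(e+|z|^2)\quad\text{on }\R^n.$$
These functions lie in $H^{n/2}(M)$ and $H^{n/2}(\Sp^n)$ respectively. Both $\varrho_y^{-n}e^{n\ell_y}$ and $(1+|z|)^{-n}e^{n\ell_\infty}$ are integrable.

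\begin{lemma}\label{outer}
For $p\in Z$, the functional $\cA_p$ has a unique minimizer $\phi_p$, and \eqref{wp} holds. If $p\notin Z$, then $I_p(\phi)=\infty$ for every $\phi\in H^{n/2}(M)$.
\end{lemma}

\begin{proof}
If $p\in Z$, then $he^{n\kappa G_p}\le C\varrho_p^{-n}$, so $\cA_p(\ell_p-\bar\ell_p)<\infty$. The functional is strictly convex, coercive by Jensen's inequality, and lower semicontinuous by Fatou's lemma. So it has a unique minimizer. Smooth variations give
$$P\phi_p=\frac\kappa{|M|}-\frac{\kappa}{I_p(\phi_p)}he^{n(\kappa G_p+\phi_p)},$$
which is \eqref{wp}.

If $j=\operatorname{ord}_ph<m$, then $\sup_{B_s(p)}h\simeq\fint_{B_s(p)}h\simeq s^j$ for small $s$. Jensen's inequality gives $I_p(\phi)\ge cs^{j-m}e^{n[\phi]_{p,s}}$. By \eqref{avg}, this tends to infinity as $s\to0$.
\end{proof}

The following formulas serve for both the test functions and the minimizers. Suppose that $v_k=U_{x_k,r_k}+\phi_k$, with $\bar\phi_k=0$, $x_k\to p$ and $r_k\to0$. Put
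$$b_k=\int_M\phi_k\nu_{x_k,r_k},\qquad\psi_k(z)=\phi_k(\exp_{x_k}(r_kz))-b_k,\qquad D_k=\lambda_kr_k^{-m}e^{n(\kappa R(p)+b_k)}.$$
By \eqref{U}, locally uniformly in $z$,
\begin{equation}\label{inner}
\lambda_kr_k^ne^{nv_k(\exp_{x_k}(r_kz))}=D_ke^{n(\omega+\psi_k)+o(1)}.
\end{equation}
On all of $M$,
\begin{equation}\label{tail}
\lambda_ke^{nv_k}\simeq D_kr_k^{-n}\Big(1+\frac{\varrho_{x_k}}{r_k}\Big)^{-n-m}e^{n(\phi_k-b_k)}.
\end{equation}
Since $E(v_k)=E(U_{x_k,r_k})+2\kappa b_k+E(\phi_k)$, formula \eqref{EU} gives
\begin{equation}\label{star}
E(v_k)-a\log\frac1{\lambda_k}=a\theta\log\frac{\lambda_k}{r_k^m}+\frac{2\kappa}n\log D_k+E(\phi_k)+\kappa\int_{\R^n}\omega\nu-\kappa^2R(p)+o(1).
\end{equation}

\begin{lemma}\label{upper}
Let $\lambda_k\to0$, $x_k\to p$, $t>0$ and $r_k=(t\lambda_k)^{1/m}$. Suppose that $\lambda_k^{-1}h(\exp_{x_k}(r_kz))\to q(z)$ locally uniformly. Then
\begin{equation}\label{up}
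\limsup_{k\to\infty}\Big(\beta(\lambda_k)-a\log\frac1{\lambda_k}\Big)\le A(p)+B(q)-a\theta\log t.
\end{equation}
Moreover, for any admissible pair $(p,q)$, the left side is at most $A(p)+B(q)$.
\end{lemma}

\begin{proof}
By Taylor's formula, $|\nabla^jh(x_k)|\le Cr_k^{m-j}$ for $j\le m$. Hence $p\in Z$, $q$ is a polynomial of degree at most $m$, and
\begin{equation}\label{hbound}
h\le C(r_k+\varrho_{x_k})^m\quad\text{on }M.
\end{equation}
By Lemma \ref{dense}, it suffices to prove \eqref{up} with $\cA_p(\phi)+\cB_q(\psi)$ in place of $A(p)+B(q)$, for $\phi$ and $\psi$ of the following form. The function $\phi=\ell_p+\xi$ has $\xi$ smooth and constant near $p$. The function $\psi-\ell_\infty$ is smooth and constant near infinity, and $\cB_q(\psi)<\infty$.

Put $T=\log\frac1{r_k}$, $\sigma=\log(1/\varrho_{x_k})$ and $z=r_k^{-1}\exp_{x_k}^{-1}$. Let $\eta_k=\eta(3\sigma/T)$, with $\eta$ as in Lemma \ref{dense}. For $b\in\R$ define
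$$\phi_k=\eta_k(\ell_{x_k}+\xi)+(1-\eta_k)(\psi(z)+b).$$
For $1\le j\le n/2$, the $j$-th derivatives of $(1-\eta_k)(\ell_{x_k}+\xi)$ are $O(\varrho_{x_k}^{-j}\sigma^{-1}\log\sigma)$, and they vanish unless $\sigma\ge T/3$. So the first summand of $\phi_k$ tends to $\phi$ in $H^{n/2}(M)$.

In the same way, the second summand tends to $\psi+b$ in $H^{n/2}(\Sp^n)$ as a function of $z$. It is supported in $B_{r_k^{1/3}}(x_k)$. For functions supported in $B_\delta(x_k)$, we have $E=(1+O(\delta))E_0$ in normal coordinates. So on $M$ the second summand has energy $E_0(\psi)+o(1)$ and tends weakly to zero. Therefore
$$E(\phi_k)\to E(\phi)+E_0(\psi),\qquad\bar\phi_k\to0,\qquad\int\phi_k\nu_{x_k,r_k}\to b.$$

Let $v_k=U_{x_k,r_k}+\phi_k-\bar\phi_k$. Then $D_k\to D=t^{-1}e^{n(\kappa R(p)+b)}$. By \eqref{hbound} and the convexity of the exponential, in the region $\varrho_{x_k}\ge r_k$ we have
$$he^{nv_k}\le C\varrho_{x_k}^{-n}\big((1+\sigma)^{-n}+(1+T-\sigma)^{-n}\big).$$
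So the integral of $he^{nv_k}$ over the neck $\{r_k/\delta<\varrho_{x_k}<\delta\}$ tends to zero with $\delta$, uniformly in $k$. With \eqref{inner} and Fatou's lemma, we obtain
$$\liminf_{k\to\infty}\int_Mf_{\lambda_k}e^{nv_k}\ge D\int_{\R^n}(1-q)e^{n(\omega+\psi)}-I_p(\phi).$$
Choose $b$ so that the right side is positive. Since $\int f_{\lambda_k}<0$, some multiple $sv_k$ with $0<s<1$ satisfies the constraint; this is the continuity argument of \cite[Lemma 2.2]{Li}. Thus $\beta(\lambda_k)\le E(v_k)$. Now apply \eqref{star} and let $D$ decrease to $I_p(\phi)/\int(1-q)e^{n(\omega+\psi)}$. This proves \eqref{up}.

For $m<n$, the last assertion is the case $t=1$. For $m=n$, take $x_k=p$, so that the limit polynomial is $th_p$, and recall that $\theta=0$. For $\psi$ of the above form, $\cB_{th_p}(\psi)\to\cB_0(\psi)$ as $t\to0$. Such $\psi$ are dense in $\cD$, and $\cB_0$ is continuous, so $\limsup_{t\to0}B(th_p)\le B(0)$.
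\end{proof}

We have $B(q_p)<\infty$ for $p\in Z$: add to $\ell_\infty$ a large multiple of a bump function supported in $\{q_p<1\}$, and subtract the mean. Lemmas \ref{lower} and \ref{upper} therefore give
\begin{equation}\label{O1}
\beta(\lambda)=a\log\frac1\lambda+O(1).
\end{equation}
In particular, the constant $a$ in \eqref{sharp} is optimal.

\section{Blow-up analysis}\label{s3}

Fix a sequence $\lambda_k\to0$ and put $v_k=u_{\lambda_k}-\bar u_{\lambda_k}$. We pass to subsequences freely.

By \eqref{O1}, $J(v_k)$ is bounded. Lemma \ref{lower} gives points $x_k\to p$ and radii $r_k$ such that $\phi_k=v_k-U_{x_k,r_k}$ satisfies
$$\|\phi_k\|\le C,\qquad \int_Mhe^{nv_k}\simeq1,\qquad\log\frac1{\lambda_k}=m\log\frac1{r_k}+nb_k+O(1).$$
By \eqref{avg}, $|b_k|\le C(1+|\log r_k|)^{1-1/n}$. Hence $r_k\to0$ and $\lambda_k=r_k^{m+o(1)}$.

By Lemma \ref{bubble}, these properties persist if $x_k$ is moved by $O(r_k)$, or if $r_k$ is replaced by a comparable radius. The arguments below apply to any such choice. If $m<n$, then $b_k$ is bounded, and we take $r_k=\lambda_k^{1/m}$.

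We may assume that $\phi_k\rightharpoonup\phi$ in $H^{n/2}(M)$ and $\psi_k\rightharpoonup\psi$ in $W^{1,n}_{loc}(\R^n)$, and that both converge almost everywhere. Then $v_k\to\kappa G_p+\phi$ in $L^1(M)$.

\begin{lemma}\label{lsc}
We have $\psi\in\cD$ and $\liminf E(\phi_k)\ge E(\phi)+E_0(\psi)$.
\end{lemma}

\begin{proof}
Scale invariance gives $\nabla\psi\in L^n(\R^n)$, and \eqref{MT} gives $\int\psi\nu=0$. For $\zeta\in C_c^\infty(\R^n)$, put $\zeta_k=\zeta(r_k^{-1}\exp_{x_k}^{-1})$. Then
$$E(\zeta_k)\to E_0(\zeta),\qquad\langle\phi_k,\zeta_k\rangle=\int_M(\phi_k-b_k)P\zeta_k\to\int_{\R^n}\psi(-\Delta)^{n/2}\zeta.$$
So the last integral is bounded by $CE_0(\zeta)^{1/2}$. By the Riesz representation theorem, there is $\psi'\in\cD$ such that $\psi-\psi'$ is polyharmonic. The gradient of $\psi-\psi'$ lies in $L^n(\R^n)$, so $\psi=\psi'$.

For $\xi\in C^\infty(M)$ we have $\langle\xi,\zeta_k\rangle\to0$. The inequality $E(\phi_k)\ge2\langle\phi_k,\xi+\zeta_k\rangle-E(\xi+\zeta_k)$ therefore gives
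$$\liminf E(\phi_k)\ge2\langle\phi,\xi\rangle-E(\xi)+2\int_{\R^n}\psi(-\Delta)^{n/2}\zeta-E_0(\zeta).$$
Now let $\xi\to\phi$ and $\zeta\to\psi$.
\end{proof}

\begin{lemma}\label{mass}
Along a subsequence, $D_k\to D\in(0,\infty)$, and $q_k(z):=\lambda_k^{-1}h(\exp_{x_k}(r_kz))$ converges in $C^\infty_{loc}$ to a polynomial $q\ge0$. Moreover $p\in Z$, and
\begin{equation}\label{balance}
\lambda_k\int_Me^{nv_k}\to D\int_{\R^n}e^{n(\omega+\psi)},\qquad D\int_{\R^n}(1-q)e^{n(\omega+\psi)}\ge I_p(\phi).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{MT}, the functions $e^{\pm n\psi_k}$ are bounded in $L^s_{loc}$ for every $s<\infty$. By \eqref{tail} and \eqref{MT}, the integral of $\lambda_ke^{nv_k}$ outside $B_{\rho r_k}(x_k)$ is at most $CD_k\rho^{-m/2}$. With \eqref{inner}, this gives
$$\lambda_k\int_Me^{nv_k}=D_k\Big(\int_{\R^n}e^{n(\omega+\psi)}+o(1)\Big).$$
The left side equals $\int he^{nv_k}\simeq1$, so $D_k\simeq1$.

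It follows that $\int_{B_1}q_ke^{n\psi_k}\le C$, and so $\int_{B_1}\sqrt{q_k}\le C$ by the Cauchy--Schwarz inequality. Since $r_k^{m+1}/\lambda_k\to0$, the function $q_k$ differs from a polynomial of degree at most $m$ by $o(1)$ in $C^\infty_{loc}$. These polynomials are therefore bounded, and a subsequence converges.

Finally, for fixed $\rho$ and $\delta$ and large $k$,
$$\lambda_k\int_Me^{nv_k}\ge\int_{B_{\rho r_k}(x_k)}he^{nv_k}+\int_{M\setminus B_\delta(p)}he^{nv_k}.$$
Let $k\to\infty$, and then let $\rho\to\infty$ and $\delta\to0$. This gives the inequality in \eqref{balance}. In particular $I_p(\phi)<\infty$, so $p\in Z$ by Lemma \ref{outer}.
\end{proof}

\begin{lemma}\label{equality}
The pair $(p,q)$ is admissible, and $\beta(\lambda_k)-a\log\frac1{\lambda_k}\to A(p)+B(q)$. Moreover $\phi=\phi_p$, the function $\psi$ minimizes $\cB_q$, and the inequality in \eqref{balance} is an equality.
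\end{lemma}

\begin{proof}
The first term on the right of \eqref{star} vanishes, because either $\theta=0$ or $r_k^m=\lambda_k$. Lemmas \ref{lsc} and \ref{mass} then give
$$\liminf_{k\to\infty}\Big(\beta(\lambda_k)-a\log\frac1{\lambda_k}\Big)\ge\cA_p(\phi)+\cB_q(\psi)\ge A(p)+B(q).$$
The first inequality is strict if the inequality in \eqref{balance} is strict.

If $m<n$, then $(p,q)$ is admissible by definition. If $m=n$, Lemma \ref{upper} gives $\cB_q(\psi)\le B(0)\le\cB_0(\psi)$. This forces $q=0$, so $(p,q)$ is again admissible. In both cases Lemma \ref{upper} shows that equality holds throughout.
\end{proof}

\section{Proof of the main theorems}\label{s4}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The first assertion is \eqref{O1}. Part (a) follows from Lemmas \ref{equality} and \ref{upper}.

Write $w_k=w_{\lambda_k}=v_k+\frac1n\log\sigma_k$, so that $Pv_k=\sigma_kf_{\lambda_k}e^{nv_k}$. Take $0\le\xi\in C_c^\infty(M\setminus\{p\})$ with $h\xi\not\equiv0$. By Lemma \ref{equality} and \eqref{wp},
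\begin{align*}
\int_Mv_kP\xi&\to-\frac\kappa{I_p(\phi_p)}\int_Mhe^{n(\kappa G_p+\phi_p)}\xi,\\
\int_Mf_{\lambda_k}e^{nv_k}\xi&\to-\int_Mhe^{n(\kappa G_p+\phi_p)}\xi.
\end{align*}
Hence $\sigma_k\to\kappa/I_p(\phi_p)$, and $w_k\to w_p$ in $L^1$. Away from $p$, the functions $e^{nw_k}$ are locally bounded in every $L^s$ with $s<\infty$. Elliptic estimates then give smooth convergence there.

Similarly, \eqref{inner}, Lemma \ref{mass} and elliptic estimates give the smooth convergence and the equation in (c), with
$$W=\omega+\psi+\frac1n\log\frac{\kappa D}{I_p(\phi_p)}.$$
The two integral identities in (c) follow from \eqref{balance} and Lemma \ref{equality}. In particular $\alpha_{\lambda_k}\to\infty$, which completes (b). The difference between $W$ and the logarithmic potential in (c) is polyharmonic, and its gradient lies in weak $L^n$. So it is constant, and $W$ is normal.

It remains to prove (d) when $m=n$. Beckner's inequality \cite{Be,CL} states that
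$$\log\int_{\R^n}e^{n\psi}\nu\le\frac n{2\Lambda}E_0(\psi)\qquad\text{for }\psi\in\cD.$$
Equality holds exactly when $e^{n\psi}\nu$ is proportional to $(s^2+|z-z_0|^2)^{-n}$ for some $s>0$ and $z_0\in\R^n$. These functions are therefore the minimizers of $\cB_0$. Replace $x_k$ by $\exp_{x_k}(r_kz_0)$ and $r_k$ by $sr_k$. Since $\int e^{nW}=\Lambda$, we obtain the stated formula for $W$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{expansion}]
Suppose that $m=n$. The expansion and the limit of $\lambda\alpha_\lambda$ follow at once from Theorem \ref{main}, applied to an arbitrary sequence. By Beckner's inequality, $B(0)=\cB_0(0)$. Under $\nu$, the variable $(1+|z|^2)^{-1}$ has the Beta$(\frac n2,\frac n2)$ distribution. So $\int\omega\nu=-\sum_{j=n/2}^{n-1}1/j$, which gives the value of $B(0)$.

Suppose that $m<n$. If $p$ is of $m$-type, then $h(x_k)\le C\lambda_k$ gives $d(x_k,p)\le Cr_k$. We may then take $x_k=p$, so that $q=h_p$.

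If $m=2$, then $q$ is a non-negative quadratic polynomial with leading part $h_p$. After moving $x_k$ by $O(r_k)$, we have $q=h_p+c$ with $c\ge0$. If $c>0$, then
$$B(h_p)\le\cB_{h_p}(\psi)<\cB_q(\psi)=B(q),$$
which contradicts Theorem \ref{main}(a). So again $q=h_p$. Since $(p',h_{p'})$ is admissible for every $p'\in Z$, the expansion follows from Theorem \ref{main}(a).

To find the volume, apply \eqref{up} with $x_k=p$ and an arbitrary $t>0$. It gives
$$\cB_{h_p}(\psi)=B(h_p)\le\cB_{th_p}(\psi)-a\theta\log t,$$
with equality at $t=1$. Differentiating at $t=1$, and using $\int(1-h_p)e^{nW}=\kappa$, we get $\int h_pe^{nW}=\theta\tau$. Therefore $\int e^{nW}=\kappa+\theta\tau=\tau$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{rate}]
Here $\gamma=2$ and $\kappa=\Lambda$. We use normal coordinates at $p$ and write $|y|=d(p,y)$ and $B_\delta=B_\delta(p)$. We often drop the index $k$, writing $r=r_k$, $\lambda=\lambda_k$, $w=w_k$, $\varrho=\varrho_{x_k}$, $U=U_{x_k,r_k}$ and $T=\log\frac1r$. Put
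$$\mu^+=\lambda e^{nw},\qquad\mu^-=he^{nw},\qquad\mu=\mu^+-\mu^-,\qquad\eps=\lambda\alpha_\lambda-\Lambda\to0.$$
We regard these densities as measures. Both $\mu^\pm$ have mass $\Lambda+\eps$. Since $\int he^{nw_p}=\Lambda$, Theorem \ref{main}(b) gives
\begin{equation}\label{nomass}
\lim_{\delta\to0}\limsup_{k\to\infty}\mu^-(B_\delta)=0.
\end{equation}
By \eqref{tail} and \eqref{MT},
\begin{equation}\label{moment}
\int_M(1+\varrho/r)^{n-1}d\mu^+\le C.
\end{equation}
By the same estimates and Theorem \ref{main}(c), the quotient $\mu^+/((\Lambda+\eps)\nu_{x_k,r_k})$ tends to $1$ in $L^2(\nu_{x_k,r_k})$. Write $G\mu^\pm$ for the Green potentials. Then \eqref{L2} and the Cauchy--Schwarz inequality give $G\mu^+=(1+\eps/\Lambda)U+o(1)$. Thus, uniformly on $M$,
\begin{equation}\label{rep}
w=\bar w+\Big(1+\frac\eps\Lambda\Big)U-G\mu^-+o(1).
\end{equation}

For a smooth vector field $X$, let $K_X(y,y')=(X_y+X_{y'})G(y,y')$. The first variation of distance gives $|K_X|\le C\|X\|_{C^1}$. Compute $\int Xw\,d\mu$ once by Green's formula and once by parts. This yields the Pohozaev identity
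\begin{equation}\label{poho}
\frac12\iint K_X\,d\mu\,d\mu=-\frac1n\int_M(f_\lambda\operatorname{div}X-Xh)e^{nw}.
\end{equation}

\medskip\noindent\emph{Step 1: translations.} We claim that
\begin{equation}\label{centre}
|x_k|^{l-1}\le C\lambda\quad\text{if }l>n,\qquad\qquad|x_k|\le Cr\quad\text{if }l=n.
\end{equation}
Assume that $x_k\ne p$. Let $X$ be a fixed cut-off function, equal to $1$ near $p$, times the constant field $x_k/|x_k|$. By \eqref{poho}, $\int(Xh)e^{nw}\le C$.

As $p$ is of $l$-type, $Xh(x_k)\ge c|x_k|^{l-1}$ and $|\nabla(Xh)|\le C|y|^{l-2}$. Young's inequality gives $Xh\ge\frac c2|x_k|^{l-1}-C\varrho^{l-1}$ on $M$. Hence
$$\frac{|x_k|^{l-1}}\lambda\le C+C\int_M\varrho^{l-1}e^{nw}.$$
If $l>n$, then $l\ge n+2$. Since $e^{nw}\le C\varrho^{-2n}e^{n\phi_k}$, the integral is bounded by \eqref{MT}. If $l=n$, the integral is at most $Cr^{n-1}/\lambda$ by \eqref{moment}, and $\lambda=r^{n+o(1)}\le r^{n-1}$. This proves \eqref{centre}.

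\medskip\noindent\emph{Step 2: dilations.} For small $\delta$, take $X=\eta(|y|/\delta)\,y\cdot\partial_y$, with $\eta$ as in Lemma \ref{dense}. Put $\varpi(y)=\min\{|y|/\delta,\delta/|y|\}$.

On $B_\delta\times B_\delta$ we have $K_X=-\frac2\Lambda+O(\delta)$. If $|y|<\delta$ and $|y'|>4\delta$, then $|K_X|\le C|y|/\delta$. Also, $K_X$ is bounded, and it vanishes when both points lie outside $B_{2\delta}$. Hence
$$K_X=-\frac2\Lambda\mathbf 1_{B_\delta\times B_\delta}+O\big(\delta+\varpi(y)+\varpi(y')\big).$$
Likewise,
$$\operatorname{div}X=n\mathbf 1_{B_\delta}+O(\delta+\varpi),\qquad Xh=lh\big(\mathbf 1_{B_\delta}+O(\delta+\varpi)\big).$$
By \eqref{moment}, $\mu^+(M\setminus B_\delta)+\int\varpi\,d\mu^+\le C(|x_k|+r)/\delta$. So, with $N=\mu^-(B_\delta)$, the identity \eqref{poho} becomes
\begin{equation}\label{poho2}
\eps+\frac{(\eps-N)^2}\Lambda+\Big(\frac ln-1\Big)N=O\Big(\delta+\frac{|x_k|+r}\delta+\int_M\varpi\,d\mu^-\Big).
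\end{equation}

\medskip\noindent\emph{Step 3: the case $l>n$.} By \eqref{centre}, $h\le C|x_k|\lambda+C\varrho^l$. So we can write $\mu^-=\mu'+\mu''$, with
$$0\le\mu'\le C|x_k|\mu^+,\qquad0\le\mu''\le C\varrho^{1-n}e^{n\phi_k}.$$
By \eqref{MT}, $\mu''$ is bounded in $L^s$ for some $s>1$. Also $|x_k|\le r^c$ for some $c>0$.

Take $\delta=(|x_k|+r)^{1/2}$. By H\"older's inequality, $N$ and the right side of \eqref{poho2} are bounded by a positive power of $r$. The same is then true of $|\eps|$, so $\eps U\to0$ uniformly. Moreover, $|G\mu'|\le C|x_k|T\to0$. Finally, $\mu''\to he^{nw_p}$ in $L^{s'}$ for $1<s'<s$, so $G\mu''$ converges uniformly.

By \eqref{rep}, $w-U$ converges uniformly on $M$ to the continuous function $w_p-\Lambda G_p$. At the centre of the bubble, Theorem \ref{main}(c) and \eqref{U} give
\begin{equation}\label{peak}
e^{nw(x_k)}=(1+o(1))\frac{2^n(n-1)!}{\lambda r^n},\qquad e^{nU(x_k)}=(1+o(1))r^{-2n}e^{n\Lambda R(p)}.
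\end{equation}
Dividing the first formula by the second proves (a).

\medskip\noindent\emph{Step 4: reduction to an ordinary differential equation when $l=n$.} Fix a large $t_0$. For $t_0\le t\le T$, put $N(t)=\mu^-(B_{e^{-t}})$ and
$$Y(t)=\bar w+\Lambda R(p)+\frac{2\eps}\Lambda t-\int_M\Big(\frac2\Lambda\min\Big\{t,\log\frac1{\varrho_p}\Big\}+H(p,\cdot)\Big)d\mu^-.$$
Then $Y(t_0)=O(1)$ and $Y'=\frac2\Lambda(\eps-N)$. For $|y|\le e^{-t_0}$, let $s=\max\{|y|,r\}$ and $t=\log\frac1s$. We claim that
\begin{equation}\label{radial}
w(y)=-\log(r^2+\varrho(y)^2)+Y(t)+o(1),
\end{equation}
where the error is bounded and tends to zero as $\min\{k,t\}\to\infty$.

By \eqref{rep}, \eqref{U} and $|x_k|\le Cr$, it suffices to estimate
$$\int_M\Big|\log\frac{\max\{s,\varrho_p(y')\}}{\varrho(y,y')}\Big|\,d\mu^-(y').$$
The integrand is $O(s/|y'|)$ outside $B_{2s}$, and it is bounded on $B_{2s}\setminus B_{s/2}(y)$.

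On $B_{s/2}(y)$ we have $\mu^-\le Cs^{-n}e^{n\phi_k}$. By \eqref{MT} and the Cauchy--Schwarz inequality, this ball contributes at most $Ce^{n[\phi_k]_{p,2s}}$. On $B_{2s}\setminus B_s$ we have $\mu^-\ge cs^{-n}e^{n\phi_k}$. So Jensen's inequality gives $e^{n[\phi_k]_{p,2s}}\le C\mu^-(B_{2s})$.

Altogether, the integral is $O(\mu^-(B_{\sqrt s})+\sqrt s)$. Now \eqref{nomass} proves \eqref{radial}.

Integrating $\mu^-$ over spheres and using \eqref{radial}, we obtain
\begin{equation}\label{ode}
Y''=-\frac2\Lambda N'=c_k(t)e^{nY}\quad\text{on }[t_0,T],\qquad N(T)\le Ce^{nY(T)}.
\end{equation}
Here $c_k\simeq1$, and $c_k(t)\to c_*:=\frac2\Lambda\int_{\Sp^{n-1}}h_p$ as $\min\{k,t,T-t\}\to\infty$.

\medskip\noindent\emph{Step 5: analysis of \eqref{ode}.} Comparison with the explicit solutions of $Y''=ce^{nY}$ that blow up at both ends of an interval gives the Keller--Osserman bound
\begin{equation}\label{KO}
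e^{nY(t)}\le\frac C{\min\{t-t_0,\,T-t\}^2}.
\end{equation}
By \eqref{nomass}, $n|Y'|\le\frac12$ if $t_0$ and $k$ are large. For $\delta=e^{-T/2}$, we thus have
$$\int\varpi\,d\mu^-\le Ce^{nY(T/2)}+Ce^{-T/2}\le CT^{-2}.$$
So \eqref{poho2} reads
\begin{equation}\label{poho3}
\eps+\Lambda^{-1}\big(\eps-N(T/2)\big)^2=O(T^{-2}).
\end{equation}
In particular $\eps\le CT^{-2}$, so $Y'\le CT^{-2}$. With \eqref{KO}, this gives $e^{nY}\le CT^{-2}$ on $[T/2,T]$. By \eqref{ode}, $N(T)\le CT^{-2}$ and $N(T/2)\le C/T$. Returning to \eqref{poho3}, we get $|\eps|\le CT^{-2}$. Hence $Y'(T)=O(T^{-2})$.

Rescale by setting $V_k(s)=nY(T(1-s))+2\log T$ for $0\le s\le1-t_0/T$. Then
$$V_k''=nc_ke^{V_k},\qquad V_k'(0)\to0,$$
and $e^{V_k}$ is locally bounded on $[0,1)$, uniformly in $k$. Along a subsequence, $\frac n2c_*e^{V_k(0)}\to\varsigma^2$ with $\varsigma\ge0$. Then $V_k-V_k(0)$ converges in $C^1_{loc}[0,1)$ to $-2\log\cos(\varsigma s)$. This forces $\varsigma\le\pi/2$.

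Suppose that $\varsigma<\pi/2$. For small $\delta$ and large $k$, the values $V_k(1-\delta)$ and $V_k'(1-\delta)$ are then bounded above by a constant independent of $\delta$. Since $V_k''\le Ce^{V_k}$, choosing $\delta$ small shows that $V_k$ stays bounded above up to $s=1-t_0/T$. But $V_k(1-t_0/T)=2\log T+O(1)$, a contradiction. So $\varsigma=\pi/2$, which means that
$$T^2e^{nY(T)}\to\frac{\pi^2}{2nc_*}.$$
By \eqref{radial} at $y=x_k$ and \eqref{peak}, $e^{nY(T)}=(1+o(1))2^n(n-1)!\,r^n/\lambda$. Since $nT=(1+o(1))\log\frac1\lambda$, this proves (b).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{example}]
Let $M=(\R/2\pi\mathbb Z)^n$ and $s_j=e^{-j^2}$ for $j\ge1$. Choose $\chi\in C_c^\infty((\frac34,\frac32))$ with $0\le\chi\le1$ and $\chi=1$ on $[0.9,1.1]$. Define smooth functions of $x_2$ by
$$\varphi_1=\sum_js_j^2\chi(2^jx_2),\qquad\varphi_2=\sum_js_j^4\chi(2^jx_2).$$
The summands have disjoint supports, so $\varphi_2\ge\varphi_1^2$. Let $\varphi_3(x_2)\ge0$ be smooth, with zero set $\{0\}\cup\bigcup_j2^{-j}[0.9,1.1]$. Set
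$$h=\sin^4x_1-2\varphi_1\sin^2x_1+\varphi_2+\varphi_3=(\sin^2x_1-\varphi_1)^2+(\varphi_2-\varphi_1^2)+\varphi_3.$$
The zeros of $h$ with $x_2\ne0$ have order two. Hence $m=4$, $Z=\{\sin x_1=0,\ x_2=0\}$ and $h_p=z_1^4$. By translation invariance, $A$ takes a constant value $A_0$ on $Z$. Put $F(\lambda)=\beta(\lambda)-a\log\frac1\lambda$.

Call a sequence $\lambda_k\to0$ \emph{separated} if $r_k=\lambda_k^{1/4}$ satisfies
$$\delta_k:=\max_j\min\{s_j/r_k,\ r_k/s_j\}\to0.$$
Apply Theorem \ref{main} to such a sequence. Since $|\partial_1^3h(x_k)|\le Cr_k$, the first coordinate of $x_k$ is $O(r_k)$ modulo $\pi$. We may therefore take it to lie in $\pi\mathbb Z$.

Restricting to $z_1=0$ shows that $\varphi_2\le Cr_k^4$ for bounded $z$. On the support of the $j$-th summand,
$$\varphi_1\le s_j^2\qquad\text{and}\qquad\varphi_1=\varphi_2/s_j^2\le Cr_k^4/s_j^2.$$
So $\varphi_1/r_k^2\le C\delta_k^2\to0$, and hence $q\ge z_1^4$. As in the proof of Theorem \ref{expansion}, minimality forces $q=z_1^4$. Thus $F\to A_0+B(z_1^4)$ along every separated sequence, and $B(z_1^4)$ is attained by some $\psi$.

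For small $c>0$ we have $\int(2cz_1^2-c^2)e^{n(\omega+\psi)}>0$. Consequently $B((z_1^2-c)^2)<B(z_1^4)$. Let $\lambda_k=s_k^4/c^2$. The points $y_k=(0,2^{-k},0,\dots,0)$ show that $(0,(z_1^2-c)^2)$ is admissible for this sequence. By Lemma \ref{upper},
$$\limsup_{k\to\infty}F(\lambda_k)<A_0+B(z_1^4).$$
So $F$ has no limit.

By \cite[Lemma 2.3]{Li}, $\beta$ is locally Lipschitz and $\beta'=-2\alpha_\lambda/n$ almost everywhere. Thus $\lambda F'(\lambda)=\frac2n(\tau-\lambda\alpha_\lambda)$ almost everywhere. Suppose that $\lambda\alpha_\lambda$ converges. Since $F$ is bounded, the limit must be $\tau$. We can then choose $t_k\to\infty$, with $t_k\le k$, so slowly that $F(t_k\lambda_k)-F(\lambda_k)\to0$. But the sequence $t_k\lambda_k$ is separated, so this contradicts the strict inequality above.
\end{proof}

\end{document}
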